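\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\SR}{{\mathsf R}}
\newcommand{\SB}{{\mathsf B}}
\newcommand{\SC}{{\mathsf C}}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\su}{{\mathsf u}}
\newcommand{\sv}{{\mathsf v}}
\newcommand{\sw}{{\mathsf w}}
\newcommand{\sff}{{\mathsf f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Vt}{V^{\rm top}}
\newcommand{\Vb}{V^{\rm bot}}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

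\begin{document}
\begin{center}
{\large\bf Baxterization of quantum groups of higher rank and\\
the Yang--Baxter equation for powers of coproducts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bytsko Baxterized $GL_q(2)$ and expressed its fundamental R--operator as a
power of a coproduct. We extend this theorem to all classical simple groups.
To each cominuscule weight we attach an L--matrix, and we show that a
fundamental R--operator for it is a power of the coproduct of a central ratio
of two quantum minors. We then prove that such powers satisfy the Yang--Baxter
equation for every minuscule or cominuscule weight, including those of $E_6$
and $E_7$. For positive representations and $q=e^{i\gamma}$ with $\gamma$
small, the R--operators are unitary and the equations hold for all positive
values of their spectral parameter.
\end{abstract}

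{\small\tableofcontents}

\section{Introduction: background and outline of results}

A local Hamiltonian for a lattice model with L--matrix $L(z)$ is obtained from
a {\em fundamental R--operator}, that is, from a solution of
\begin{equation}\label{RLL}
 \SR(\la)\,L'(\la^2z)\,L''(z)=L'(z)\,L''(\la^2z)\,\SR(\la).
\end{equation}
Here one and two primes mark two adjacent sites. To build commuting
transfer--matrices from $\SR(\la)$ itself, one needs in addition the
Yang--Baxter equation
\begin{equation}\label{YBE}
 \SR_{12}(\la)\,\SR_{23}(\la\nu)\,\SR_{12}(\nu)=
 \SR_{23}(\nu)\,\SR_{12}(\la\nu)\,\SR_{23}(\la).
\end{equation}

Bytsko \cite{B} introduced a spectral parameter into the matrix of generators
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $GL_q(2)$. His
Theorem~1 says that, up to a twist, the fundamental R--operator is a power of
$\Delta(bc)$. This gives the Hamiltonian of the lattice Liouville model.
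Equation \eqref{YBE} is not considered in \cite{B}.

In rank one, relations of type \eqref{YBE} are obtained from the
star--triangle relation for the quantum dilogarithm; see \cite{BT,CD}. The
closest results in higher rank that we know concern type~$A$. Meneghelli and
Teschner \cite{MT} constructed R--operators for lattice affine Toda models from
prefundamental representations of $U_q(\widehat{\mathfrak{sl}}_n)$. Inoue, Lam
and Pylyavskyy \cite{ILP} quantized the geometric R--matrix of symmetric powers
and proved the Yang--Baxter equation for the resulting automorphisms.
Trigonometric L--matrices of type $A$ that are linear in $z$ are studied in
\cite{FPT}, and rational L--matrices attached to minuscule coweights in
\cite{CGY}.

We work with the quantum group $G_q$ of a simple group $G$. A fundamental
weight $\mu$ determines two corner minors $B,C\in G_q$ whose ratio is central,
and we put
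\begin{equation}\label{R}
 \SR(\la)=\bigl(\Delta(BC^{-1})\bigr)^t,\qquad \la=q^t.
\end{equation}
Our results are as follows.
\begin{itemize}
\item For $G$ of type $A$, $B$, $C$ or $D$ and any cominuscule $\mu$, the
quantum group admits a Baxterization $L(z)=g-z\Theta$ (Theorem~\ref{T1}), and
\eqref{R} solves \eqref{RLL} (Theorem~\ref{T2}). In rank one this reproduces
the R--operator of \cite[Theorem~1]{B}.
\item For any $G$ and any minuscule or cominuscule $\mu$, \eqref{R} solves
\eqref{YBE} (Theorem~\ref{T3}).
\item These identities are first proved for integer $t$, without choosing a
representation. In positive representations with small $\gamma$ they extend to
imaginary $t$, where $\SR(\la)$ is unitary (Theorem~\ref{T4}).
\end{itemize}

The idea of reading a Verma identity $X^aY^{a+b}X^b=Y^bX^{a+b}Y^a$ as a
Yang--Baxter or braid relation comes from Fomin and Kirillov \cite{FK} and
Kuroki \cite{Ku}. There $X$ and $Y$ are Chevalley generators. We obtain the
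identity for coproducts of minors by a different route, applying Gelfand's
trick to multiplicity free tensor squares. The passage to imaginary powers,
which uses no special functions, is carried out in the Appendix.

\section{$G_q$ and its Baxterization}

\subsection{Corner minors}

Let $\fg$ be a complex simple Lie algebra, $G$ its simply connected group, and
$w_0$ the longest element of the Weyl group. Long roots have
$(\alpha,\alpha)=2$. Until Section~\ref{POS}, $q$ is an indeterminate and the
ground field is $\BC(q^{1/d})$ with $d$ sufficiently divisible. A module is a
finite--dimensional $U_q(\fg)$--module of type~1. Multiplicities in tensor
products and in restrictions to Levi subalgebras are the classical ones.

Let $G_q$ be the Hopf algebra of matrix coefficients of modules. We use the
following standard facts \cite{CP,Jo}. The tensor powers of $G_q$ are
Noetherian domains. Hence they have skew fields of fractions, to which the
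injective map $\Delta$ extends. The coefficients of a module $V$ form an
invertible matrix $g_V\in\End V\ot G_q$. These matrices commute with
intertwiners and satisfy
\begin{equation}\label{Rgg}
 g_{V\ot W}=g_Vg_W,\qquad \Delta(g_V)=g_V'g_V'',\qquad
 R\,g_Vg_W=g_Wg_V\,R .
\end{equation}
Here $R=R_{VW}$ is the universal R--matrix. It has the form
\begin{equation}\label{tri}
 R^{\pm1}=q^{\pm({\rm wt},{\rm wt})}+\sum_{\eta>0}R^\pm_\eta ,
\end{equation}
where $R^\pm_\eta$ lowers weights in $V$ by $\eta$ and raises weights in $W$ by
$\eta$. Let $\beta^+_{VW}$ be $R_{VW}$ followed by the flip, and put
$\beta^-_{VW}=(\beta^+_{WV})^{-1}$. Both $\beta^+$ and $\beta^-$ are braidings.

\begin{defn}
A fundamental weight $\mu=\omega_i$ is {\em admissible} if it is minuscule or
cominuscule. In Bourbaki's numbering these are: all $\omega_k$ for $A_n$;
$\omega_1,\omega_n$ for $B_n$ and $C_n$; $\omega_1,\omega_{n-1},\omega_n$ for
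$D_n$; $\omega_1,\omega_6$ for $E_6$; and $\omega_7$ for $E_7$.
\end{defn}

Fix an admissible $\mu$ and write $\bar\mu=w_0\mu=-\omega_{i^*}$. Let $W^+_a$ be
the irreducible module of highest weight $a\mu$, and let $W^-_a$ be its dual.
For $\ep=\pm$, choose a nonzero vector $v^\ep_a\in W^\ep_a$ of weight
$\ep a\mu$ and a nonzero covector $\xi^\ep_a$ supported on the weight
$\ep a\bar\mu$. The subscript $a=1$ is omitted. Thus $v^+$ and $\xi^-$ belong
to highest weights, and $v^-$ and $\xi^+$ to lowest weights.

In any module, let $e_\tau$ be a vector of weight $\tau$ and $e^*_\sigma$ a
covector supported on the weight $\sigma$. Then \eqref{tri} gives
\begin{equation}\label{ext}
 \beta^\ep(e_\tau\ot v^\ep_a)=q^{a(\mu,\tau)}\,v^\ep_a\ot e_\tau,\qquad
 (\xi^\ep_a\ot e^*_\sigma)\,\beta^\ep=
 q^{a(\bar\mu,\sigma)}\,e^*_\sigma\ot\xi^\ep_a .
\end{equation}
Define
\[
 C^\ep=\xi^\ep g\,v^\ep,\qquad C=C^+,\qquad B=C^-,\qquad \zeta=BC^{-1}.
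\]
For $SL_q(n)$ and $\mu=\omega_k$, $C$ is the lower left quantum minor of size
$k$ and $B$ is the upper right one of size $n-k$. The next lemma is well known.

\begin{lem}\label{cent}
If $x=e^*_\sigma g\,e_\tau$, then
$C^\ep x=q^{(\bar\mu,\sigma)-(\mu,\tau)}xC^\ep$ for both signs. In particular,
$\zeta$ is central and $BC=CB$.
\end{lem}
\begin{proof}
Evaluate $\beta^\ep g=g\beta^\ep$ between $\xi^\ep\ot e^*_\sigma$ and
$e_\tau\ot v^\ep$, and use \eqref{ext}.
\end{proof}

\subsection{The L--matrix}

In this subsection and in Section~\ref{FUN}, $\fg$ is classical and $\mu$ is
cominuscule. The auxiliary module $V$ is taken from the table
\begin{equation}\label{tab}
\begin{array}{c|c|c|c|c|c}
 \fg&A_{n-1}&B_n&C_n&D_n&D_n\\ \hline
 \mu&\omega_k&\omega_1&\omega_n&\omega_1&\omega_{n-1},\ \omega_n\\ \hline
 V&\text{vector}&\text{spin}&\text{vector}&\text{half--spin}&\text{vector}
\end{array}
\end{equation}
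In each case the function $(\mu,\cdot)$ takes two values on the weights of $V$,
and they differ by $1$. The same is true of $(\bar\mu,\cdot)$. Let $\Vt$,
respectively $\Vb$, be the sum of the weight spaces on which $(\mu,\cdot)$,
respectively $(\bar\mu,\cdot)$, takes the larger value. Let
$\imath\colon\Vb\to V$ be the inclusion and $\jmath\colon V\to\Vt$ the
projection. Operators that lower weights preserve $\Vb$ and $\ker\jmath$.

Let $\fn\subset\End V$ consist of the operators that map $V$ into $\Vb$ and
kill $\Vb$. Define $\tilde\fn$ in the same way with $\ker\jmath$ in place of
$\Vb$.

\begin{lem}\label{nil}
Let $R=R_{VW^\ep}$, $x\in\fn$ and $\tilde x\in\tilde\fn$. With $\xi^\ep$ and
$v^\ep$ acting in the second tensor factor,
\[
 \xi^\ep R\,x_VR^{-1}=q^{\ep}\,x\,\xi^\ep,\qquad
 R^{-1}\tilde x_VR\,v^\ep=q^{\ep}\,v^\ep\tilde x .
\]
\end{lem}
\begin{proof}
The first term of \eqref{tri} gives the stated result, so we must show that the
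other terms do not contribute. We have $\xi^+R^\pm_\eta=0$ and
$R^\pm_\eta v^+=0$. If $\xi^-R^\pm_\eta\ne0$, then $\omega_{i^*}-\eta$ is a
weight of $W^-$. Hence $\eta\ge\alpha_{i^*}$ and the first leg of $R^\pm_\eta$
lies in $\fn$. Similarly, if $R^\pm_\eta v^-\ne0$, then $\eta\ge\alpha_i$ and
the first leg lies in $\tilde\fn$. It remains to note that
$\fn^2=\tilde\fn^2=0$.
\end{proof}

Under the adjoint action, $\End V$ contains a submodule $\fm$ isomorphic to the
sum of the trivial and the adjoint modules. Write $g=g_V$.

\begin{lem}\label{theta}
The matrix $s=\jmath\,g^{-1}\imath$ is invertible over the skew field of
fractions of $G_q$. Put $\Theta=\imath\,s^{-1}\jmath$ and $\Pi=\Theta g^{-1}$.
Then, for any module $W$, and on $V\ot V$ respectively,
\begin{equation}\label{exch}
 R\,\Theta_Vg_W=g_W\Theta_V\,R,\qquad
 R\,\Theta_1\Theta_2=\Theta_2\Theta_1\,R .
\end{equation}
Moreover, $\Pi B\in\fm\ot G_q$. In particular, $B\Theta$ has entries in $G_q$.
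\end{lem}
\begin{proof}
The algebra $G_q$ has a form which is free over the local ring at $q^{1/d}=1$
and specializes to $\BC[G]$. If $s$ were not invertible, it would kill a column
with entries in this form, and we could scale the column to have a nonzero
specialization. Then $\det s$ would vanish on $G$ at $q=1$. But $s$ is
invertible at a representative of $w_0$, which maps $\Vb$ onto $\Vt$.

By \eqref{tri}, there are invertible operators $R^{\rm b}$, $R^{\rm t}$ with
$R\,\imath=\imath R^{\rm b}$ and $\jmath R=R^{\rm t}\jmath$. From \eqref{Rgg}
we get $g_WR^{-1}g_V^{-1}=g_V^{-1}R^{-1}g_W$. Placing this between $\jmath$ and
$\imath$ gives $g_W(R^{\rm t})^{-1}s=s(R^{\rm b})^{-1}g_W$, that is,
$R^{\rm b}s^{-1}g_W=g_Ws^{-1}R^{\rm t}$. This is the first relation in
\eqref{exch}. For the second, place $Rg_2^{-1}g_1^{-1}=g_1^{-1}g_2^{-1}R$
between $\jmath\ot\jmath$ and $\imath\ot\imath$, and invert both sides.

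Let $\varpi$ be the weight projector onto $\Vb$. Under the Levi subalgebra
obtained by deleting the node $i^*$, $V$ is the sum of two non--isomorphic
irreducible modules, one of which is $\Vb$. So the Levi invariants in $\End V$
form a plane containing $\varpi$. Each of the two summands of $\fm$ contains a
nonzero Levi invariant. Therefore $\varpi\in\fm$.

Since $\Pi\imath=\imath$, we have $\Pi=\varpi+N_0$, where $N_0$ takes values in
$\fn$. Relations \eqref{Rgg} and \eqref{exch} give
$R\,\Pi_VR^{-1}g_W=g_W\Pi_V$. We take $W=W^\ep$, evaluate between $\xi^\ep$ and
$v^\ep$, and use Lemma~\ref{nil}. For $\ep=+$ we get $CN_0=qN_0C$. Hence
$BN_0=qN_0B$ by Lemma~\ref{cent}. For $\ep=-$ we then get
\[
 (q-q^{-1})\,N_0B=\xi^-\bigl(R\,\varpi_VR^{-1}-\varpi_V\bigr)\,g_W\,v^- .
\]
Since $(\Delta\ot id)R=R_{13}R_{23}$ and $(S\ot id)R=R^{-1}$, the operator
$R\,\varpi_VR^{-1}$ results from letting the first leg of $R$ act on $\varpi$
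by the adjoint action. So the right hand side lies in $\fm\ot G_q$.
\end{proof}

\begin{defn}
The Baxterization of $g$ associated with $\mu$ is $L(z)=g-z\Theta$.
\end{defn}

The matrix $\Pi$ is a nonzero idempotent, so $L(z)=(1-z\Pi)g$ degenerates
exactly at $z=1$. Thus $z$ cannot be removed by a twist. For $SL_q(n)$ and
$\mu=\omega_1$ we have $\Theta=(-q)^{n-1}B^{-1}E_{n1}$.

We recall the trigonometric R--matrix of $V$ in the form given by the tensor
product graph \cite{ZGB}. The module $V\ot V$ is a multiplicity free sum of
irreducible modules $V_j$; let $P_j$ be the projectors. The Casimir eigenvalues
on the $V_j$ are distinct, and hence so are the eigenvalues $\beta_j$ of
$\beta=\beta^+_{VV}$. Join $j\neq k$ if $V_j\subset\fg\ot V_k$. For the vector
modules of types $A$, $C$, $D$ the graphs are
\[
 S^2-\Lambda^2,\qquad \Lambda_0^2-S^2-\BC,\qquad S_0^2-\Lambda^2-\BC .
\]
For spinors, the $V_j$ are exterior powers $\Lambda^j$, $j\le n$, of the vector
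module (in type $D_n$, $j\equiv n \bmod 2$ and only half of $\Lambda^n$
occurs). Here $\Lambda^j$ is joined to $\Lambda^{j-2}$, and in type $B_n$ also
$\Lambda^n$ to $\Lambda^{n-1}$. All these graphs are paths. So the conditions
\begin{equation}\label{TPG}
 r_j\,(z\beta_k+\beta_j)=r_k\,(\beta_k+z\beta_j)
 \quad\text{for joined } j,k
\end{equation}
determine $\check R(z)=\sum_jr_jP_j$ up to a scalar factor.

\begin{thm}\label{T1}
In all cases of the table \eqref{tab},
\[
 \check R(z_1/z_2)\,L_1(z_1)\,L_2(z_2)=L_1(z_2)\,L_2(z_1)\,\check R(z_1/z_2).
\]
\end{thm}
\begin{proof}
By \eqref{exch}, $g_1\Theta_2=\beta\,\Theta_1g_2\,\beta^{-1}$. Hence
\[
 L_1(z_1)L_2(z_2)=g_1g_2+z_1z_2\,\Theta_1\Theta_2
 -(z_1\Pi_1+z_2\,\beta\Pi_1\beta^{-1})\,g_1g_2 .
\]
The matrix $\check R$ is a polynomial in $\beta$, so it commutes with $g_1g_2$
and $\Theta_1\Theta_2$. The $(j,k)$ block of the bracket is
$(z_1+z_2\beta_j/\beta_k)P_j\Pi_1P_k$. The action map
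$\fm\ot V\ot V\to V\ot V$ on the first copy of $V$ is an intertwiner, and $\Pi$
takes values in $\fm$. So this block vanishes unless $j=k$ or $j,k$ are joined.
For $j=k$ it is symmetric in $z_1,z_2$. For joined $j,k$ the required relation
is \eqref{TPG}.
\end{proof}

As usual, it follows that the traces of products of $L(z)$ along a closed chain
commute for different values of $z$.

\section{Fundamental R--operator for $L(z)$}\label{FUN}

Put $\tilde\Pi=g^{-1}\Theta$, and introduce the two--site matrices
\[
 T=g'g'',\qquad N=\Pi'-\Delta(\Pi),\qquad
 \tilde N=\tilde\Pi''-\Delta(\tilde\Pi).
\]

\begin{thm}\label{T2}
In all cases of the table \eqref{tab},
\begin{gather}
 L'(z_1)L''(z_2)=(1-z_1N)\ \Delta\bigl(L(z_1+z_2-z_1z_2)\bigr)\
 (1-z_2\tilde N),\label{fact}\\
 \Delta(\zeta)\,N=q^{-2}N\,\Delta(\zeta),\qquad
 \Delta(\zeta)\,\tilde N=q^{2}\tilde N\,\Delta(\zeta).\label{eig}
\end{gather}
Consequently, $\SR(q^t)=\Delta(\zeta)^t$ satisfies \eqref{RLL} for all
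$t\in\BZ$.
\end{thm}
\begin{proof}
Since $\Pi\imath=\imath$ and $\jmath\tilde\Pi=\jmath$, the matrices $N$ and
$\tilde N$ take values in $\fn$ and $\tilde\fn$. Hence
$N\Delta(\Theta)=\Delta(\Theta)\tilde N=0$. By definition,
\[
 \Theta'g''=\Delta(\Theta)+NT,\qquad g'\Theta''=\Delta(\Theta)+T\tilde N .
\]
Using $\Theta g^{-1}\Theta=\Theta$, we also find
\[
 \Theta'\Theta''=(\Theta'g'')\,T^{-1}(g'\Theta'')=\Delta(\Theta)+NT\tilde N .
\]
These three formulae give \eqref{fact}.

Applying \eqref{Rgg} or \eqref{exch} at each site, we see that
\begin{equation}\label{exchM}
 R\,M_VT_W=T_WM_V\,R
\end{equation}
holds for $M=T$, $\Theta'g''$, $g'\Theta''$ and $\Theta'\Theta''$. Applying
$\Delta$ to \eqref{exch} gives it for $M=\Delta(\Theta)$. So it also holds for
$NT$, $T\tilde N$ and $NT\tilde N$. For the first two of these, we remove $T_V$
by means of $RT_VT_W=T_WT_VR$ and obtain
\[
 R\,N_VR^{-1}\,T_W=T_WN_V,\qquad
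 \tilde N_VT_W=T_W\,R^{-1}\tilde N_VR .
\]
Take $W=W^\ep$ and evaluate between $\xi^\ep$ and $v^\ep$. Lemma~\ref{nil}
yields
\[
 \Delta(C^\ep)\,N=q^{\ep}N\,\Delta(C^\ep),\qquad
 \Delta(C^\ep)\,\tilde N=q^{-\ep}\tilde N\,\Delta(C^\ep),
\]
which proves \eqref{eig}.

Now let $z_1=q^{2t}z_2$. The middle factor of \eqref{fact} is symmetric in
$z_1,z_2$, and it commutes with $\Delta(\zeta)$ because $\zeta$ is central.
Conjugation by $\Delta(\zeta)^t$ turns $z_1N$ into $z_2N$ and $z_2\tilde N$
into $z_1\tilde N$. This is \eqref{RLL}.
\end{proof}

\begin{rem}
The last step uses only Weyl--type relations. It therefore applies to arbitrary
$t$ if such relations are read in the exponentiated sense adopted in
\cite[Remark~1]{B}. In Section~\ref{POS} we prove the operator statement
without assuming this.
\end{rem}

\begin{rem}
For $SL_q(2)$ we have $B=b$, $C=c$ and $\Theta=-qb^{-1}E_{21}$, and
\eqref{fact}, \eqref{eig} specialize to every $q\neq0$. Put
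$h=\la^{\sigma_3/4}$. The matrix $g(\la)$ of \cite{B}, with $\theta=b^{-1}$, is
$h^2L(q^{-1}\la^2)h^{-2}$. Up to a central factor, the R--operator of
\cite[Theorem~1]{B} is
\[
 (c\ot c)^{-t/2}\ \Delta(c)^{2t}\,\SR(\la)\ (c\ot c)^{-t/2}.
\]
Conjugation by $c^t$ sends $L$ to $h^{-2}Lh^{-2}$, and $\Delta(c)^t$ acts on
$L'L''$ in the same way by \eqref{exchM}. So the three extra factors act by
\[
 h^2L'h^{-2}L''\ \mapsto\ h^3L'L''h\ \mapsto\ h^{-1}L'L''h^{-3}\
 \mapsto\ L'h^2L''h^{-2},
\]
while $\SR(\la)$ exchanges the spectral parameters. This is the intertwining
relation of that theorem. Other values of the central elements of the algebra
in \cite{B} are reached by rescaling $g$ and $z$.
\end{rem}

\section{Yang--Baxter equation}

Now $\fg$ is any simple Lie algebra and $\mu$ is any admissible weight. Grade
$G_q$ by $\deg(e^*_\sigma g\,e_\tau)=\sigma-\tau$. Adjoin to $G_q^{\ot3}$
commuting invertible elements $\sk$ and $\bar\sk$ such that, for homogeneous
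$x=x_1\ot x_2\ot x_3$,
\[
 \sk\,x=q^{(\mu,\deg x_3)}x\,\sk,\qquad
 \bar\sk\,x=q^{(\bar\mu,\deg x_1)}x\,\bar\sk .
\]
The result is again a Noetherian domain. Put
\[
 X_\ep=\Delta(C^\ep)_{12}\,\sk,\qquad Y_\ep=\Delta(C^\ep)_{23}\,\bar\sk .
\]
The two factors in each product commute, and
\begin{equation}\label{ratio}
 \Delta(\zeta)_{12}=X_-X_+^{-1},\qquad \Delta(\zeta)_{23}=Y_-Y_+^{-1}.
\end{equation}

Let $g^{(m)}$ be the matrix $g$ at the site $m$. Consider the row
$\sff^\ep_a=\xi^\ep_ag^{(1)}\sk^a$ and the column
$\sw^\ep_a=g^{(3)}v^\ep_a\,\bar\sk^a$. Their components commute with the second
site, and
\[
 X_\ep=\sff^\ep g^{(2)}v^\ep,\qquad Y_\ep=\xi^\ep g^{(2)}\sw^\ep .
\]
We label basis vectors by their weights, suppressing multiplicities. By the
definition of $\sk$ and $\bar\sk$, the components satisfy
\begin{equation}\label{wf}
 \sw^{\ep'}_b[\tau]\ \sff^\ep_c[\sigma]=
 q^{(\ep+\ep')bc(\mu,\mu)-b(\bar\mu,\sigma)-c(\mu,\tau)}\
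 \sff^\ep_c[\sigma]\ \sw^{\ep'}_b[\tau].
\end{equation}

\begin{lem}\label{cross}
Each of $X_+,Y_+$ commutes with each of $X_-,Y_-$.
\end{lem}
\begin{proof}
Lemma~\ref{cent} gives $[X_+,X_-]=[Y_+,Y_-]=0$. Next,
\[
 X_\ep Y_{-\ep}=\sum\sff^\ep[\sigma]\,\sw^{-\ep}[\tau]\
 (e^*_\sigma\ot\xi^{-\ep})\,g^{(2)}(v^\ep\ot e_\tau).
\]
By \eqref{ext}, the matrix coefficient on the right equals
\[
 q^{-(\bar\mu,\sigma)-(\mu,\tau)}\,(\xi^{-\ep}\ot e^*_\sigma)\,
 \beta^{-\ep}g^{(2)}\beta^\ep\,(e_\tau\ot v^\ep).
\]
The two braidings cancel, and by \eqref{wf} the power of $q$ reverses the order
of $\sff$ and $\sw$. The sum becomes $Y_{-\ep}X_\ep$.
\end{proof}

The main step is the following statement. We fix $\ep$ and omit it from the
notation.

\begin{propn}\label{key}
There is a finite--dimensional space $\CE$ of mutually commuting elements of
$G_q^{\ot3}\,\sk\bar\sk$ such that $XY\in\CE$ and $X\CE=\CE X$.
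\end{propn}
\begin{proof}
We need two facts about multiplicities. First, $W_a\ot W_b$ is multiplicity
free for admissible $\mu$ and all $a,b$ \cite{Li,St}. So the algebra
$\End_U(W_a\ot W_b)$ of intertwiners is commutative. Second,
\begin{equation}\label{dim}
 \dim\End_U(W_2\ot W_1)=\dim\End_U(W_1\ot W_1).
\end{equation}
By duality it suffices to check this for $\ep=+$. According to \cite{PRV}, the
multiplicity of the highest weight $a\mu+\tau$ in $W_a\ot W_1$ is the dimension
of the space of vectors of weight $\tau$ in $W_1$ killed by $E_j$, $j\ne i$,
and by $E_i^{a+1}$. For admissible $\mu$, all weights of $W_1$ satisfy
$|\langle\tau,\alpha_i^\vee\rangle|\le1$. Hence $E_i^2=0$ on $W_1$, and the
multiplicity does not depend on $a\ge1$.

{\em Step 1: a product formula.} For $\Phi\in\End_U(W_a\ot W_b)$ put
\[
 h_{a,b}(\Phi)=(\sff_a\ot\xi_b)\,\Phi\,g^{(2)}(v_a\ot\sw_b).
\]
Thus $X=h_{1,0}(1)$ and $XY=h_{1,1}(1)$. Let $p\colon W_a\ot W_c\to W_{a+c}$ and
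$\iota\colon W_{a+c}\to W_a\ot W_c$ be the intertwiners normalized by
$\xi_{a+c}\,p=\xi_a\ot\xi_c$ and $\iota\,v_{a+c}=v_a\ot v_c$. By \eqref{Rgg},
$\sff_a\ot\sff_c=\sff_{a+c}\,p$ and $\sw_a\ot\sw_c=\iota\,\sw_{a+c}$. We claim
that
\begin{gather}
 h_{a,b}(\Phi)\,h_{c,d}(\Psi)=q^{2\ep bc(\mu,\mu)}\,
 h_{a+c,b+d}(\Phi*\Psi),\label{prod}\\
 \Phi*\Psi=(p\ot p)\,\beta_{23}^{-1}\,(\Phi\ot\Psi)\,\beta_{23}^{-1}\,
 (\iota\ot\iota).\nonumber
\end{gather}
Indeed, the left hand side of \eqref{prod} is the sum of the products of
$\sff_a[\rho]\,\sw_b[\tau]\,\sff_c[\sigma]\,\sw_d[\upsilon]$ with
\[
 (e^*_\rho\ot\xi_b\ot e^*_\sigma\ot\xi_d)\,(\Phi\ot\Psi)\,g^{(2)}
 (v_a\ot e_\tau\ot v_c\ot e_\upsilon).
\]
By \eqref{ext},
\[
 \xi_b\ot e^*_\sigma=q^{b(\bar\mu,\sigma)}(e^*_\sigma\ot\xi_b)\,\beta^{-1},
 \qquad e_\tau\ot v_c=q^{c(\mu,\tau)}\beta^{-1}(v_c\ot e_\tau).
\]
Exchange $\sw_b[\tau]$ and $\sff_c[\sigma]$ by \eqref{wf}. The factors
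depending on $\sigma$ and $\tau$ cancel, and summation gives \eqref{prod}.

{\em Step 2: stability.} Let $\CE$ be the image of $h_{1,1}$. This map is
injective. Indeed, the components of $\sff_1$ are linearly independent, and so
are those of $\sw_1$. Hence $h_{1,1}(\Phi)=0$ implies
$(e^*\ot\xi)\,\Phi\,u\,(v\ot e)=0$ for all $e^*$, $e$ and $u\in U_q(\fg)$.
Since $v\ot W_1$ generates $W_1\ot W_1$ and $W_1^*\ot\xi$ generates its dual,
$\Phi=0$.

We work in a domain, so $X\CE$ and $\CE X$ have the same dimension as $\CE$. By
\eqref{prod} both lie in the image of $h_{2,1}$. By \eqref{dim} both coincide
with this image.

{\em Step 3: commutativity.} Let $\Phi,\Psi\in\End_U(W_1\ot W_1)$. Consider the
half--twist on four strands,
\[
 \delta=(\beta\ot\beta)\,\beta_{W_1\ot W_1,\,W_1\ot W_1}.
\]
It commutes with $\beta_{23}$. Since $\Phi$ and $\Psi$ commute with $\beta$,
naturality of the braiding gives $\delta(\Phi\ot\Psi)=(\Psi\ot\Phi)\delta$. If
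$\kappa$ is the eigenvalue of $\beta$ on $W_2\subset W_1\ot W_1$, naturality
also gives
\[
 \delta\,(\iota\ot\iota)=\kappa^2(\iota\ot\iota)\,\beta_{W_2W_2},\qquad
 (p\ot p)\,\delta=\kappa^2\beta_{W_2W_2}\,(p\ot p).
\]
Therefore $\beta_{W_2W_2}(\Phi*\Psi)=(\Psi*\Phi)\beta_{W_2W_2}$. Since
$\End_U(W_2\ot W_2)$ is commutative, $\Phi*\Psi=\Psi*\Phi$. By \eqref{prod},
the elements of $\CE$ commute.
\end{proof}

\begin{thm}\label{T3}
Let $\fg$ be simple and $\mu$ admissible. For both signs $\ep$ and all
$a,b\in\BZ$,
\begin{equation}\label{Verma}
 X_\ep^a\,Y_\ep^{a+b}X_\ep^b=Y_\ep^b\,X_\ep^{a+b}\,Y_\ep^a .
\end{equation}
The R--operator \eqref{R} satisfies the Yang--Baxter equation \eqref{YBE} for
$\la=q^a$, $\nu=q^b$.
\end{thm}
\begin{proof}
Put $Z_a=X^aY^a$. By Proposition~\ref{key},
$Z_{a+1}Z_a^{-1}=X^a(XY)X^{-a}$ lies in $\CE$ for every $a\in\BZ$. So all $Z_a$
belong to the commutative field generated by $\CE$. The equality
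$Z_aZ_{-b}^{-1}=Z_{-b}^{-1}Z_a$ is \eqref{Verma}.

Now multiply \eqref{Verma} for $\ep=-$ and exponents $(a,b)$ by \eqref{Verma}
for $\ep=+$ and exponents $(-a,-b)$. By Lemma~\ref{cross} and \eqref{ratio},
the result is \eqref{YBE}.
\end{proof}

\section{Positive representations and unitary R--operators}\label{POS}

Let $q=e^{i\gamma}$. For a simple root $\alpha_j$ put
$\gamma_j=\gamma(\alpha_j,\alpha_j)/2$. On $L^2(\BR)$ consider
$\su=e^{\sqrt{\gamma_j}\,\hat x}$ and $\sv=e^{\sqrt{\gamma_j}\,\hat p}$, where
$[\hat x,\hat p]=i$. To the letters $j$ and $\bar j$ we assign the
representations of $G_q$ which restrict to the $j$--th quantum $SL(2)$ and send
its matrix of generators to
\begin{equation}\label{blocks}
 \begin{pmatrix}\su&\sv\\0&\su^{-1}\end{pmatrix}\qquad\text{and}\qquad
 \begin{pmatrix}\su&0\\ \sv&\su^{-1}\end{pmatrix},
\end{equation}
respectively. By iterating $\Delta$, a word of length $l$ in these letters
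defines a representation $\pi$ on $\CK=L^2(\BR^l)$. It sends each element to a
finite linear combination of {\em monomials} $e^\ell$, where $\ell$ is a real
linear combination of positions and momenta.

\begin{defn}
The representation $\pi$ is {\em positive} if, for all small $\gamma>0$,
$\pi(B)$ is a nonzero multiple of a monomial, and $(\pi\ot\pi)\Delta(B)$ and
$(\pi\ot\pi)\Delta(C)$ are nonempty sums of monomials with positive
coefficients.
\end{defn}

\begin{lem}\label{exist}
Let $\mu$ be minuscule. A reduced word for $w_0$ in barred letters followed by
a reduced word for $w_0$ in unbarred letters defines a positive representation.
\end{lem}
\begin{proof}
The modules $W^\pm$ have weight bases in which the Chevalley generators $E_j$,
$F_j$ act by matrices with entries $0,1$ \cite[\S5A.1]{Ja}. We normalize $B$
and $C$ by these bases. The matrix of each letter is then a direct sum of
blocks \eqref{blocks} and units. So all entries of $\pi(g_{W^\pm})$ have
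non--negative integer coefficients independent of $q$, and the diagonal entries
are nonzero. At $q=1$ the word maps the torus $(\BC^*)^{2l}$ into the open
double Bruhat cell, where $B$ and $C$ have no zeros. Hence $\pi(B)$ and
$\pi(C)$ are positive multiples of monomials. The claim about coproducts
follows from $\Delta(g)=g'g''$.
\end{proof}

For positive $\pi$, let $\SB$ and $\SC$ be the strictly positive self--adjoint
operators on $\CK\ot\CK$ obtained from $(\pi\ot\pi)\Delta(B)$ and
$(\pi\ot\pi)\Delta(C)$ by adding the monomials as quadratic forms. Sums of this
kind are also used in the theory of positive quantum groups \cite{DSSV,DJM}.

\begin{thm}\label{T4}
Let $\mu$ be admissible and let $\pi$ be positive. There is $\gamma_0>0$,
depending on $\fg$, $\mu$ and the word, such that the following holds for
$0<\gamma<\gamma_0$.

\noindent i) The operators $\SB$ and $\SC$ commute strongly. Thus
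\[
 \SR(\la)=\SB^t\,\SC^{-t},\qquad t=\frac{\log\la}{i\gamma},\quad\la>0,
\]
is a one--parameter group of unitary operators.

\noindent ii) Equation \eqref{YBE} holds on $\CK^{\ot3}$ for all $\la,\nu>0$.

\noindent iii) In the cases of the table \eqref{tab}, equation \eqref{RLL}
holds for all $\la>0$ and $z\in\BC$ on a dense domain which is invariant under
all $\SR(\la)$.
\end{thm}
\begin{proof}
We use only finitely many algebraic identities. Their coefficients are rational
in $q^{1/d}$, so they can be specialized for all small $\gamma>0$. The
exponents $\ell$ of the monomials involved form a fixed finite set multiplied
by $\sqrt\gamma$. Hence condition \eqref{small} of the Appendix holds for small
$\gamma$.

Part i) follows from $BC=CB$ and Lemma~\ref{A2}.

For ii), represent $\sk$ by the monomial
$\prod_r\su_r^{\pm\langle\mu,\alpha^\vee_{j_r}\rangle}$ at the third site. Here
$j_r$ is the $r$--th letter of the word, and the sign is minus for barred
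letters. Represent $\bar\sk$ in the same way at the first site, with $\bar\mu$
in place of $\mu$. The defining relations of $\sk$ and $\bar\sk$ hold, because
$\sv_r$ carries the degree $\pm\alpha_{j_r}$ and $\su_r$ the degree zero.

Now $X_\pm$ and $Y_\pm$ are sums of monomials with positive coefficients. Since
$\sk$ and $\bar\sk$ are multiplication operators at the remaining site, the
corresponding form sums satisfy
\[
 \SR_{12}(\la)=X_-^tX_+^{-t},\qquad \SR_{23}(\la)=Y_-^tY_+^{-t}.
\]
By Lemmas~\ref{cross} and~\ref{A2}, operators with opposite signs commute
strongly. By Proposition~\ref{key} and Lemma~\ref{A3}, \eqref{Verma} holds for
imaginary $a,b$. We conclude as in the proof of Theorem~\ref{T3}.

For iii), expand \eqref{fact} as a linear combination of $T$, $\Delta(\Theta)$,
$NT$, $T\tilde N$ and $NT\tilde N$. Let $x$ be an entry of one of these
matrices in a weight basis. By Lemma~\ref{theta} and the first three formulae
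in the proof of Theorem~\ref{T2}, $\Delta(B)x$ lies in $G_q[B^{-1}]^{\ot2}$. So
it is represented by a finite combination of monomials. It commutes with
$\Delta(C)$ up to a power of $q$, as we see by evaluating \eqref{exchM} between
$\xi^+$ and $v^+$. By \eqref{eig}, the same is true with $\Delta(B)$.

Apply Lemma~\ref{A2} to the line spanned by each $\Delta(B)x$, with $P=\SB$ and
$P=\SC$, and add the results. For $\psi$ in the domain $\cD$ of the Appendix we
obtain
\[
 \SR(\la)\,\SB\,L'(\la^2z)L''(z)\,\psi=\SB\,L'(z)L''(\la^2z)\,\SR(\la)\,\psi .
\]
The operator $\SB$ commutes with $\SR(\la)$ and is injective, so it can be
cancelled. The domain $\cD$ is invariant by Lemma~\ref{A1}.
\end{proof}

We have $\SR(1)=1$, and the Hamiltonian density is the self--adjoint generator
\[
 H=i\,\partial_\la\SR(\la)\big|_{\la=1}=\gamma^{-1}\log(\SB\,\SC^{-1}).
\]
For $SL_q(n)$ and $\mu=\omega_k$, each of $\SB$ and $\SC$ is the Cauchy--Binet
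sum of $\binom nk$ products of quantum minors at two adjacent sites.

\section{Conclusion}

The description of a fundamental R--operator as a power of a coproduct holds
for all classical groups. The Yang--Baxter equation for such powers follows
from properties of tensor product multiplicities, and it holds also for $E_6$
and $E_7$.

Several questions are left open. Theorem~\ref{T4} is proved only for small
$\gamma$, whereas \cite{B} considers $\gamma\in(0,\pi)$. We have exhibited
positive representations only for minuscule $\mu$, which leaves out
$(B_n,\omega_1)$ and $(C_n,\omega_n)$, and these representations need not be
irreducible. Outside the table \eqref{tab} we have an R--operator but no
L--matrix. Finally, we make no claim that the solution of \eqref{RLL} is
unique.

\appendix
\section{Appendix}

\subsection{Imaginary powers of sums of monomials}

Let $\Sigma\ni0$ be a finite set of real linear combinations of positions and
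momenta on $L^2(\BR^m)$ such that
\begin{equation}\label{small}
 |[\ell,\ell']|<\pi/8\qquad\text{for all }\ell,\ell'\in\Sigma .
\end{equation}
A {\em polynomial} is a linear combination of the $e^\ell$, $\ell\in\Sigma$.
Let $\cD_1$ and $\cD$ be the intersections of the domains of $e^\ell$ over
$\ell\in\Sigma$ and over $\ell\in\Sigma+\Sigma$, respectively. Polynomials map
$\cD$ into $\cD_1$, and the rule
$e^\ell e^{\ell'}=e^{[\ell,\ell']/2}e^{\ell+\ell'}$ holds on $\cD$. To see
this, pair with Gaussians, whose span is an invariant core for every $e^\ell$.

A nonzero polynomial $P=\sum c_je^{\ell_j}$ with $c_j>0$ is called
{\em positive}. The same letter denotes the self--adjoint operator of the closed
form $\sum c_j\|e^{\ell_j/2}\psi\|^2$. This operator is injective and agrees
with the polynomial on $\cD_1$. The next lemma uses the analytic deformation
method of Combes and Thomas \cite{CT}.

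\begin{lem}\label{A1}
Let $P$ be positive, let $f$ be bounded and holomorphic in the right
half--plane, and let $|\arg\kappa|\le\pi/4$. Then $f(\kappa P)$ preserves
$\cD$, and
\[
 \|e^\ell f(\kappa P)\psi\|\le\sup|f|\cdot\|e^\ell\psi\|,\qquad
 \ell\in\Sigma+\Sigma,\quad\psi\in\cD .
\]
Moreover, $\cD$ is a core for $P$.
\end{lem}
\begin{proof}
Write $[\ell,\ell_j]=i\phi_j$, so that $|\phi_j|<\pi/4$. For real $\tau$ the
operator $P_\tau=e^{i\tau\ell}Pe^{-i\tau\ell}$ has the form
$\sum c_je^{-\tau\phi_j}\|e^{\ell_j/2}\psi\|^2$. For $\tau$ near the strip
$|{\rm Im}\,\tau|\le1$, these forms are closed on a common domain and take
values in the sector $|\arg z|\le\pi/4$. They define a holomorphic family of
type (B) \cite[Ch.~VII, \S4]{Ka}. The Cayley transform of $\kappa P_\tau$ is
therefore a contraction depending holomorphically on $\tau$.

First let $f$ be a polynomial in $(1-z)/(1+z)$. By von Neumann's inequality,
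$\|f(\kappa P_\tau)\|\le\sup|f|$. The identity
\[
 e^{i\tau\ell}f(\kappa P)\psi=f(\kappa P_\tau)\,e^{i\tau\ell}\psi
\]
continues its left hand side to the strip $-1\le{\rm Im}\,\tau\le0$,
holomorphically inside and continuously up to the boundary. Hence
$f(\kappa P)\psi$ lies in the domain of $e^\ell$, and $\tau=-i$ gives the
estimate.

A general $f$ is a pointwise limit of such polynomials with the same bound (its
Fej\'er means). The estimate passes to the limit, because the graph of $e^\ell$
is weakly closed. Finally, $(1+P)\cD\supset\cD$ is dense, so $\cD$ is a core.
\end{proof}

We next exponentiate commutation relations by passing through resolvents;
compare the treatment of the quantum plane in \cite{OS}.

\begin{lem}\label{A2}
Let $P$ be positive. Let $\CE$ be a space of polynomials with a linear operator
$\Lambda$ such that $Px=(\Lambda x)P$ for $x\in\CE$. Then
\[
 P^tx\,\psi=(\Lambda^tx)\,P^t\psi,\qquad t\in i\BR,\quad\psi\in\cD,
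\]
with the principal branch of $\Lambda^t$. In particular, commuting positive
polynomials commute strongly.
\end{lem}
\begin{proof}
Order the exponents by a generic linear functional. Comparing leading terms in
$Px=\kappa xP$, we see that each eigenvalue of $\Lambda$ is of the form
$e^{[\ell,\ell']}$. So its argument is less than $\pi/8$ in absolute value.
Putting $\Lambda$ in triangular form and using Lemma~\ref{A1}, we find that
$(1+\Lambda\ot P)^{-1}$ preserves $\CE\ot\cD$.

Let $J(x\ot\psi)=x\psi$. On $\CE\ot\cD$ we have $PJ=J(\Lambda\ot P)$. Hence
\[
 f(P)\,J=J\,f(\Lambda\ot P)
\]
on $\CE\ot\cD$ for $f=(1+z)^{-1}$, and then for all polynomials in this
function. Approximate $z^t$ by such polynomials $f_n$, boundedly and pointwise
in the right half--plane. By Cauchy's formula, $f_n(z\Lambda)\to z^t\Lambda^t$
boundedly and pointwise for $z>0$. Pair the identity with a vector of $\cD$,
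move the elements of $\CE$ onto that vector, and pass to the limit. Since
$P^t\psi\in\cD$, they can be moved back, which gives the formula. The last
assertion follows because $\cD$ is a core.
\end{proof}

\subsection{The Verma identity for imaginary exponents}

The final part of the next proof is the standard argument showing that a
one--parameter group is determined by its analytic generator; see \cite{CZ}.

\begin{lem}\label{A3}
Let $X,Y$ be positive polynomials. Let $\CE$ be a space of mutually commuting
polynomials with $XY\in\CE$ and $X\CE=\CE X$. Then
\[
 X^sY^{s+t}X^t=Y^tX^{s+t}Y^s\qquad\text{for all } s,t\in i\BR .
\]
\end{lem}
\begin{proof}
The algebra spanned by all monomials is a domain, so $Xx=(\Lambda x)X$ defines
an invertible operator $\Lambda$ on $\CE$. For $x\in\CE$ we have
$XYx=xXY=X(\Lambda^{-1}x)Y$, whence $Yx=(\Lambda^{-1}x)Y$. Also,
$YX=\Lambda^{-1}(XY)\in\CE$. By Lemmas~\ref{A1} and~\ref{A2}, the unitary
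operators
\[
 y(r)=X^{ir}\,X^sY^s\,X^{-ir},\qquad r\in\BR,
\]
preserve $\cD$ and commute on it with all elements of $\CE$, in particular with
$YX$. Put
\[
 y_n(z)=\sqrt{n/\pi}\int_\BR e^{-n(r-z)^2}\,y(r)\,dr .
\]
This function is entire and bounded on horizontal strips. From
$X^{ir}y_n(z)=y_n(z+r)X^{ir}$ we get $Xy_n(z)\supset y_n(z-i)X$. Hence, for
$\chi,\psi\in\cD$,
\[
 \langle\chi,y_n(z)YX\psi\rangle=\langle XY\chi,y_n(z)\psi\rangle
 =\langle Y\chi,y_n(z-i)X\psi\rangle .
\]
In other words,
\begin{equation}\label{weak}
 \langle\chi,y_n(z)Y\phi\rangle=\langle Y\chi,y_n(z-i)\phi\rangle
\end{equation}
for $\chi\in\cD$ and $\phi\in X\cD$.

For $\phi\in\cD$, the vectors $\phi_\delta=X(X+\delta)^{-1}\phi$ lie in $X\cD$
and tend to $\phi$ as $\delta\downarrow0$. By Lemma~\ref{A1} the vectors
$Y\phi_\delta$ are bounded, so they tend weakly to $Y\phi$. Thus \eqref{weak}
holds for $\chi,\phi\in\cD$. Since $\cD$ is a core, it holds on the whole
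domain of $Y$.

Now let $\chi$ and $\phi$ have compact spectral support in $(0,\infty)$ with
respect to $Y$. The function
\[
 F(z)=\bigl\langle(Y^{iz})^*\chi,\ y_n(z)\,Y^{-iz}\phi\bigr\rangle
\]
is entire and bounded on horizontal strips, and $F(z-i)=F(z)$ by \eqref{weak}.
By Liouville's theorem it is constant. Therefore $Y^{ir}y_n(r)Y^{-ir}=y_n(0)$
for real $r$. Letting $n\to\infty$ and putting $t=ir$, we obtain
$Y^tX^{s+t}Y^sX^{-t}Y^{-t}=X^sY^s$, as required.
\end{proof}

\end{document}
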